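\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[letterpaper,margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pt}{\mathbb{P}^2}
\newcommand{\Pk}{\mathbb{P}^k}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\hat p}

\begin{document}

\title[Topology of the vertical basin]{Topology of the vertical basin for polynomial skew products: one surface with two projections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hruska and Roeder proved a dichotomy for the basin of the superattracting point $[0:1:0]$ of a polynomial skew product of $\mathbb{CP}^2$. If the fiber Julia sets over the Julia set of the base are all connected, the basin is an open ball. If not, its first homology is infinitely generated. Their proof uses Morse theory for the first statement and linking numbers with the Green's current for the second.

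We give a short proof that obtains both statements by counting the components of one surface in $\CC^3$. In the connected case it also conjugates the dynamics on the whole basin to a homogeneous polynomial map.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topology of attracting basins for holomorphic endomorphisms of complex projective space $\Pk$. For a polynomial in one variable, the basin of infinity is either a disc or infinitely connected. Our aim is a simple proof of the two-variable version of this fact found by Hruska and Roeder \cite[Theorem 1.3]{HR}. All endomorphisms have degree $d\geq 2$, and homology has integer coefficients.

We begin in Section \ref{SEC:BASINS} with an observation that holds in every dimension. On the basin of a totally invariant attracting point, the map induced on first homology is onto, yet each class is killed by some iterate. This gives:

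\begin{thm}\label{THM:GENERAL}
Let $\zeta$ be an attracting fixed point of a holomorphic endomorphism $f$ of $\Pk$ with $f^{-1}(\zeta)=\{\zeta\}$, and let $\Omega$ be its basin. Then $H_1(\Omega)$ is either zero or infinitely generated.
\end{thm}

We then turn to {\em polynomial skew products}. These are the maps $f(z,w)=(p(z),q(z,w))$, where $p$ and $q$ have degree $d$, $p$ is monic, and the coefficient of $w^d$ in $q$ is $1$. Such a map extends holomorphically to $\Pt$, and $\zeta=[0:1:0]$ is a totally invariant superattracting fixed point. Write $\Omega=W^s([0:1:0])$ for its basin and $J_p$ for the Julia set of $p$. The fiber Julia set over $z\in\CC$ is $J_z=\partial K_z$, where $K_z=\{w\in\CC:(z,w)\notin\Omega\}$. Finally, let
\[
\ph(Z,T)=\bigl(T^dp(Z/T),\,T^d\bigr)
\]
be the homogeneous lift of $p$, and let $D\subset\CC^2$ be the basin of the origin for $\ph$. In Section \ref{SEC:SKEW} we prove:

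\begin{thm}\label{THM:MAIN}
Let $f$ be a polynomial skew product.
\begin{itemize}
\item If some $J_z$ with $z\in J_p$ is disconnected, then $H_1(\Omega)$ is infinitely generated.
\item If every $J_z$ with $z\in J_p$ is connected, then $\Omega$ is homeomorphic to an open ball. In fact, there is a biholomorphism $h:\Omega\to D$ with $h\circ f=\ph\circ h$.
\end{itemize}
\end{thm}

\noindent
Apart from the last sentence, this is the theorem of Hruska and Roeder. Roeder \cite{ROE} later used it to describe all Fatou components of connected Axiom A skew products.

The only earlier proof that we know is the original one, which treats the two statements separately. For the first, it defines linking numbers with the Green's current, identifies the vertical slices of that current with harmonic measures, and inductively constructs loops whose linking numbers tend to zero. For the second, it flows along a vector field adapted to a non-smooth potential and then exhausts $\Omega$ by balls. It also relies on results of Jonsson \cite{JON} on fiberwise Green's functions and connectivity.

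Here both statements come from one construction. We define surfaces $M_n\subset\CC^3$, each with two projections of degree $d^n$: one onto a large part of $\Omega$, and one onto a large part of $D$. The first is a trivial covering if $H_1(\Omega)=0$. The second is a trivial covering if no vertical critical point lies in $\Omega$. In either case $M_n$ has $d^n$ components, and each of them is the graph of a bijection between the two bases. Besides covering spaces and standard facts about holomorphic maps, the proof needs only the Riemann--Hurwitz formula, the maximum principle, and the Green's function of the one-variable polynomial $p$. No result from \cite{HR} or \cite{JON} is assumed.

Section \ref{SEC:FURTHER} contains an example and a question.

\subsection*{Acknowledgments}
Several ingredients come from earlier work. The observation that iteration kills every loop in a basin is used in \cite[\S 3.4]{HR}, and the monodromy of our first projection takes over the role of the linking number defined there. Connectedness of totally invariant basins is due to Hubbard and Papadopol (see \cite[\S 5.2]{HR}), and the function $\nu$ below is the exponential of their homogeneous Green's function \cite{HP}. Proposition \ref{PROP:CRITICAL} is due to Jonsson \cite[Proposition 6.4]{JON}; we include a proof. Lemma \ref{LEM:LOCAL} is B\"ottcher's classical construction \cite[\S 9]{MIL}. For B\"ottcher coordinates in several variables, see \cite{JON} for the fiberwise version, Ueno \cite{UENO} for skew products, and Buff, Epstein and Koch \cite{BEK}, who extend a local conjugacy to the whole basin under a hypothesis on postcritical sets.

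\section{Totally invariant basins in $\Pk$}
\label{SEC:BASINS}

We will use the following fact several times.
\begin{itemize}
\item[($*$)] An open proper map from a manifold $X$ to a connected manifold $Y$ sends each component of $X$ onto $Y$.
\end{itemize}
Indeed, the image of a component is both open and closed.

Let $f$, $\zeta$ and $\Omega$ be as in Theorem \ref{THM:GENERAL}. Recall that $f$ is finite and open, and that it is a covering over the complement of the hypersurface $V$ of its critical values. If $U$ is a connected open neighborhood of $\zeta$, then by ($*$) each component of $f^{-n}(U)$ contains a preimage of $\zeta$, hence contains $\zeta$. Thus $f^{-n}(U)$ is connected.

\begin{proof}[Proof of Theorem \ref{THM:GENERAL}]
Take a coordinate ball $B\subset\Omega$ about $\zeta$ with $f(B)\subset B$. Then $\Omega$ is the increasing union of the connected open sets $f^{-n}(B)$.

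We claim that $f_*:H_1(\Omega)\to H_1(\Omega)$ is onto. Since $f^{-1}(\zeta)=\{\zeta\}$, we can choose $b\in B\setminus V$ so close to $\zeta$ that $f^{-1}(b)\subset B$. As $\Omega$ is connected and $V$ has real codimension two, any class in $H_1(\Omega)$ is represented by a loop $\gamma$ in $\Omega\setminus V$ based at $b$. Lift $\gamma$ under $f$ to a path in $\Omega$. Both endpoints of the lift lie in $B$, so we can close it up by a path in $B$. The image of the resulting loop is $\gamma$ followed by a loop in $B$, which is homologous to $\gamma$. This proves the claim.

On the other hand, each loop in $\Omega$ is mapped into $B$ by all large iterates of $f$. If $H_1(\Omega)$ is finitely generated, a single $f^n_*$ therefore kills all the generators, and $H_1(\Omega)=f^n_*H_1(\Omega)=0$.
\end{proof}

\section{Application to polynomial skew products}
\label{SEC:SKEW}

\subsection{Preliminary background}

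Put $x=(Z,T)$ and write the point $[Z:W:T]$ as $[x:W]$. A polynomial skew product $f$ lifts to the homogeneous map
\[
F(x,W)=\bigl(\ph(x),\,Q(x,W)\bigr),
\]
where $Q$ is the homogenization of $q$. Its iterates have the form $F^n=(\ph^{\,n},Q_n)$, where $Q_n$ is homogeneous of degree $d^n$ and monic of that degree in $W$. The two projections
\[
\pi(x,W)=[x:W] \qquad\text{and}\qquad \rho(x,W)=x
\]
satisfy $\pi\circ F=f\circ\pi$ and $\rho\circ F=\ph\circ\rho$. The {\em vertical critical curve} is $C=\{\partial_WQ=0\}\subset\Pt$. It does not contain $\zeta$, because $\partial_WQ(0,1)=d$. For $z\in\CC$, let $\ell_z\subset\CC^2$ be the line spanned by $(z,1)$. Then $L_z=\{[x:W]:x\in\ell_z\}$ is the vertical line $(\{z\}\times\CC)\cup\{\zeta\}$.

The Green's function $G_p=\lim d^{-n}\log_+|p^n|$ is continuous on $\CC$, harmonic off $J_p$, and satisfies $G_p\circ p=d\,G_p$. Moreover, $G_p(z)-\log|z|$ extends harmonically to $\infty$ with value $0$; see \cite[\S 9]{MIL}. Define
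\[
\nu(Z,T)=|T|\,e^{G_p(Z/T)}\quad (T\neq 0),\qquad \nu(Z,0)=|Z|.
\]
Then $\nu$ is continuous on $\CC^2$ and positive away from $0$, and
\[
\nu(\lambda x)=|\lambda|\,\nu(x),\qquad \nu\circ\ph=\nu^d .
\]
Also, $\log\nu$ is pluriharmonic off the lines $\ell_z$ with $z\in J_p$. It follows that $D=\{\nu<1\}$ and that each $D\cap\ell_z$ is a disc. The map $x\mapsto x/(1-\nu(x))$ is a homeomorphism from $D$ onto $\CC^2$, with inverse $y\mapsto y/(1+\nu(y))$. So $D$ is homeomorphic to an open ball.

In the chart $y\mapsto[y:1]$ centered at $\zeta$ we have $f(y)=\ph(y)/Q(y,1)=O(\|y\|^d)$. Fix a round ball $B$ about $0$ in this chart on which
\[
\|f(y)\|\leq\|y\|/2\qquad\text{and}\qquad |Q(y,1)-1|<1/2 .
\]

\begin{lem}\label{LEM:SLICES}
For each $z\in\CC$, the slice $U_z=\Omega\cap L_z$ is a domain in the sphere $L_z$, different from $L_z$. It is simply connected if and only if $J_z$ is connected.
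\end{lem}

\begin{proof}
The map $f^n:L_z\to L_{p^n(z)}$ is a polynomial of degree $d^n$, and $U_z$ is the increasing union of the preimages of the discs $B\cap L_{p^n(z)}$. By ($*$), each component of such a preimage contains $\zeta$, so $U_z$ is connected. None of these preimages is all of $L_z$, so $U_z\neq L_z$ by compactness. Finally, $\partial U_z=J_z$, and a domain in the sphere is simply connected if and only if its boundary is connected \cite[\S 5.1]{BEAR}.
\end{proof}

\subsection{A surface with two projections}

We first construct a local stable manifold for the fixed point $(0,1)$ of $F$.

\begin{lem}\label{LEM:LOCAL}
There is a complex surface $M_0\subset\CC^3\setminus\{0\}$ with $F(M_0)\subset M_0$ that is mapped biholomorphically by $\pi$ onto a neighborhood $\Omega_0\subset\Omega$ of $\zeta$, and by $\rho$ onto $D_0=\{\nu<\eps\}$ for some $0<\eps<1$.
\end{lem}

\begin{proof}
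With principal roots, the product
\[
\phi(y)=\prod_{n\geq 0}Q\bigl(f^n(y),1\bigr)^{1/d^{n+1}}
\]
converges uniformly on $B$ to a holomorphic function without zeros. It satisfies $\phi(0)=1$ and $\phi(y)^d=Q(y,1)\,\phi(f(y))$. Hence $\sigma(y)=(y,1)/\phi(y)$ is a section of $\pi$ with $F\circ\sigma=\sigma\circ f$. The map $\rho(\sigma(y))=y/\phi(y)$ is tangent to the identity at $0$. After shrinking $B$, it is therefore a biholomorphism from $B$ onto a neighborhood of $0$, which contains $D_0$ for small $\eps$. Take $M_0=\sigma(B)\cap\rho^{-1}(D_0)$. This set is forward invariant because $f(B)\subset B$ and $\ph(D_0)\subset D_0$.
\end{proof}

Now put
\[
M_n=F^{-n}(M_0),\qquad \Omega_n=f^{-n}(\Omega_0),\qquad D_n=\ph^{\,-n}(D_0)=\{\nu<\eps^{1/d^n}\}.
\]
All three sequences increase, with $\bigcup\Omega_n=\Omega$ and $\bigcup D_n=D$. Each $D_n$ is star-shaped, and each $\Omega_n$ is connected by Section \ref{SEC:BASINS}. We consider the diagram
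\[
\Omega_n\ \xleftarrow{\ \ \pi\ \ }\ M_n\ \xrightarrow{\ \ \rho\ \ }\ D_n .
\]

\begin{lem}\label{LEM:PROJECTIONS}
Let $N=d^n$.
\begin{enumerate}
\item The map $\pi:M_n\to\Omega_n$ is an $N$-sheeted holomorphic covering. The $N$-th roots of unity act simply transitively on its fibers by scalar multiplication.
\item The map $\rho:M_n\to D_n$ is open and proper, with at most $N$ points in each fiber. If $C\cap\Omega=\emptyset$, it is an $N$-sheeted covering.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $s$ be a local holomorphic section of $\pi:\CC^3\setminus\{0\}\to\Pt$ over part of $\Omega_n$. Then $F^n(s(a))=c(a)\,\sigma(f^n(a))$ for a holomorphic function $c$ without zeros. By homogeneity, $\lambda s(a)\in M_n$ if and only if $\lambda^Nc(a)=1$.

(2) The surface $M_0$ is the graph of a holomorphic function $\beta:D_0\to\CC$. So the fiber over $x\in D_n$ consists of the roots $W$ of
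\[
Q_n(x,W)-\beta\bigl(\ph^{\,n}(x)\bigr),
\]
a monic polynomial of degree $N$. The first statement follows from continuity of roots. If $C\cap\Omega=\emptyset$, then $\partial_WQ_n=\prod_{j<n}(\partial_WQ)\circ F^j$ has no zeros on $M_n$, since $\pi(F^j(M_n))\subset\Omega$. All the roots are then simple, so $\rho$ is a covering.
\end{proof}

The next proposition drives both halves of Theorem \ref{THM:MAIN}.

\begin{prop}\label{PROP:COUNT}
Suppose that $H_1(\Omega)=0$ or that $C\cap\Omega=\emptyset$. Then there is a biholomorphism $h:\Omega\to D$ such that $h\circ f=\ph\circ h$ and $h(U_z)=D\cap\ell_z$ for every $z\in\CC$.
\end{prop}

\begin{proof}
We first check that $M_n$ has $N=d^n$ components. If $C\cap\Omega=\emptyset$, this holds because $M_n$ is an $N$-sheeted covering of the star-shaped domain $D_n$. If $H_1(\Omega)=0$, any loop $\gamma$ in $\Omega_n$ is null-homologous in some $\Omega_m$ with $m\geq n$. The monodromy of $\pi:M_m\to\Omega_m$ takes values in a group of roots of unity, so it factors through $H_1(\Omega_m)$. Hence all lifts of $\gamma$ to $M_m$ are closed, including its lifts to $M_n\subset M_m$. The covering $\pi:M_n\to\Omega_n$ is therefore trivial, and again $M_n$ has $N$ components.

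By ($*$), each of these $N$ components maps onto $\Omega_n$ under $\pi$ and onto $D_n$ under $\rho$. Since no fiber has more than $N$ points, both projections are bijective on each component.

Let $S_n$ be the component of $M_n$ containing $M_0$. Then $S_n\subset S_{n+1}$, so $\pi$ and $\rho$ map $S=\bigcup S_n$ bijectively onto $\Omega$ and $D$. The bijection $h=\rho\circ(\pi|_S)^{-1}$ is holomorphic on each $\Omega_n$, so it is a biholomorphism. The set $F(S_{n+1})\subset M_n$ is connected and meets $M_0$, so $F(S)\subset S$, which gives $h\circ f=\ph\circ h$. Lastly, $\pi(v)\in L_z$ if and only if $\rho(v)\in\ell_z$.
\end{proof}

\subsection{Topology of the basin $\Omega$}

It remains to relate the fiber Julia sets to the curve $C$.

\begin{prop}\label{PROP:CRITICAL}
If $J_z$ is connected for every $z\in J_p$, then $C\cap\Omega=\emptyset$.
\end{prop}

\begin{proof}
Let $z\in J_p$, so that $p(z)\in J_p$ too. By Lemma \ref{LEM:SLICES}, $f:U_z\to U_{p(z)}$ is a proper map of degree $d$ between topological discs. By the Riemann--Hurwitz formula it has $d-1$ critical points, counted with multiplicity, and $\zeta$ accounts for all of them. Thus $C\cap\Omega$ is disjoint from $E=\bigcup_{z\in J_p}L_z$.

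Consider the continuous function $u([x:W])=|W|/\nu(x)$ on $\Pt\setminus\{\zeta\}$. It tends to infinity along a sequence exactly when the sequence tends to $\zeta$. The functions $u\circ f^n=|Q_n|/\nu^{d^n}$ are plurisubharmonic off the closed set $E$.

Suppose that $a\in C\cap\Omega$, and let $X$ be an irreducible component of $C$ through $a$. The curve $X$ is compact and avoids $\zeta$. It meets every line, so it meets $E$. By the maximum principle on the normalization of $X$, the maximum of $u\circ f^n$ over $X$ is attained at some $a_n\in X\cap E$. Then
\[
u(f^n(a_n))\geq u(f^n(a))\longrightarrow\infty .
\]
For large $n$ we get $f^n(a_n)\in B$, and so $a_n\in C\cap\Omega\cap E$. This contradicts the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
Suppose that $H_1(\Omega)$ is finitely generated. It is then zero by Theorem \ref{THM:GENERAL}, so Proposition \ref{PROP:COUNT} identifies each slice $U_z$ with the disc $D\cap\ell_z$. By Lemma \ref{LEM:SLICES}, every $J_z$ is connected. This proves the first statement.

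Suppose that $J_z$ is connected for every $z\in J_p$. Then $C\cap\Omega=\emptyset$ by Proposition \ref{PROP:CRITICAL}, so Proposition \ref{PROP:COUNT} provides the conjugacy $h:\Omega\to D$. Since $D$ is homeomorphic to an open ball, so is $\Omega$.
\end{proof}

\section{Further applications}
\label{SEC:FURTHER}

In the connected case, Theorem \ref{THM:MAIN} shows that the complex structure of $\Omega$ and the dynamics on it depend only on $p$.

\begin{example}
The family $f_a(z,w)=(z^2,w^2+az)$ was studied by DeMarco and Hruska \cite{DH} and in \cite[\S 6.2]{HR}. Since $f_a(s^2,s\xi)=(s^4,s^2(\xi^2+a))$, each $J_z$ with $|z|=1$ is a rotated copy of the Julia set of $\xi^2+a$, as observed in \cite{DH}. Here $\nu(Z,T)=\max(|Z|,|T|)$. So for $a$ in the Mandelbrot set, $\Omega$ is biholomorphic to the bidisc, with $f_a$ acting as $(Z,T)\mapsto(Z^2,T^2)$. For all other $a$, the group $H_1(\Omega)$ is infinitely generated.
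\end{example}

The proof of Theorem \ref{THM:GENERAL} also works with rational coefficients, so $H_1(\Omega)$ has rank zero or infinite rank. Our argument does not decide which occurs in the disconnected case.

\begin{question}
Is there a polynomial skew product for which $H_1(\Omega)$ is a non-zero torsion group?
\end{question}

\begin{thebibliography}{9}

\bibitem{BEAR}
A.~F. Beardon, \emph{Iteration of Rational Functions}, Graduate Texts in Mathematics 132, Springer, 1991.

\bibitem{BEK}
X.~Buff, A.~L. Epstein and S.~Koch, \emph{B\"ottcher coordinates}, Indiana Univ. Math. J. 61 (2012), 1765--1799; arXiv:1104.2981.

\bibitem{DH}
L.~DeMarco and S.~L. Hruska, \emph{Axiom A polynomial skew products of $\CC^2$ and their postcritical sets}, Ergodic Theory Dynam. Systems 28 (2008), 1749--1779.

\bibitem{HR}
S.~L. Hruska and R.~K.~W. Roeder, \emph{Topology of Fatou components for endomorphisms of $\mathbb{CP}^k$: linking with the Green's current}, Fund. Math. 210 (2010), 73--98; arXiv:0810.1673.

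\bibitem{HP}
J.~H. Hubbard and P.~Papadopol, \emph{Superattractive fixed points in $\CC^n$}, Indiana Univ. Math. J. 43 (1994), 321--365.

\bibitem{JON}
M.~Jonsson, \emph{Dynamics of polynomial skew products on $\CC^2$}, Math. Ann. 314 (1999), 403--447.

\bibitem{MIL}
J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem{ROE}
R.~K.~W. Roeder, \emph{A dichotomy for Fatou components of polynomial skew products}, Conform. Geom. Dyn. 15 (2011), 7--19; arXiv:1005.2252.

\bibitem{UENO}
K.~Ueno, \emph{B\"ottcher coordinates at superattracting fixed points of holomorphic skew products}, arXiv:1412.2202.

\end{thebibliography}

\end{document}
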